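\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{state}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\BBR}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
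\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\by}[1]{\textit{#1}}
\newcommand{\jour}[1]{\textit{#1}}
\newcommand{\vol}[1]{\textbf{#1}}

\begin{document}
\title[Miura transformations and Euler-type equations]
{On Miura transformations and ambient Euler-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrals of a Liouvillean Euler-type equation are known to give a Miura transformation from $D_x$ to a second local Hamiltonian structure. We solve the inverse problem: a necessary and sufficient condition is obtained for a substitution with invertible leading matrix to be a complete set of integrals, and the equation is reconstructed. For a definite kinetic term, the condition is that the second structure and the leading matrix be expressed through the new variables. We prove that every such substitution is equivalent to the direct sum of a Drinfel'd--Sokolov Miura transformation and a linear one. For any signature, every equation with a full set of integrals has an infinite commutative hierarchy of Noether symmetries; no compatibility of Hamiltonian operators is assumed. Three examples show that the hypotheses of the classification are needed.
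\end{abstract}

\maketitle

\subsection*{Introduction.}
In this paper, we determine which differential substitutions are generated by the integrals of the Euler-type equations
\begin{equation}\label{Eq}
u_{xy}=\grad H(u;x,y).
\end{equation}
Here $u$ has $r$ components, the Lagrangian density is $-\frac12\la u_x,u_y\ra-H$, and the kinetic form has a constant, symmetric, nondegenerate matrix~$\kappa$. Put $p=u_x$. Let $w[p]$ be the integrals of~\eqref{Eq} and let $\ell$ be their linearization. Kiselev~\cite{K} showed that $\square=\ell^*$ yields Noether symmetries of~\eqref{Eq} and that
\begin{equation}\label{A}
\hat A_2=\ell\circ D_x\circ\square
\end{equation}
is a Hamiltonian operator in the variables~$w$. He obtained a commutative hierarchy of these symmetries provided that $\hat A_2$ is injective and compatible with a constant first structure~$\hat A_1$. That scheme takes both the equation and $\hat A_1$ as given; for the Boussinesq substitution, the ambient equation was found by a direct calculation.

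Call a substitution $w[p]$ \emph{normal} if the matrix $\Lambda$ of its leading coefficients is invertible. Call it \emph{admissible} if, in addition, $\Lambda$ and the coefficients of~\eqref{A} are functions of $w$ and its derivatives. We attach a finite-dimensional Lie algebra to each admissible substitution and obtain three results.
\begin{enumerate}
\item A normal substitution is a complete set of integrals of some equation~\eqref{Eq} if and only if it is admissible and its Lie algebra is generated by an explicit subspace. The potential $H$ is then given by a formula (Theorem~\ref{ThCrit}).
\item For definite $\kappa$, the generation condition always holds, and every admissible substitution is equivalent to the direct sum of a Drinfel'd--Sokolov Miura transformation and a linear substitution (Theorem~\ref{ThClass}). The orders and the number of components are arbitrary. We do not assume polynomiality, homogeneity, or the existence of a hierarchy.
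\item Every equation~\eqref{Eq} with a normal set of $r$ integrals has an infinite commutative hierarchy of Noether symmetries. For definite $\kappa$, the structure $\hat A_1$ and the factorized recursion of~\cite{K} exist on each simple block (Theorem~\ref{ThHier}).
\end{enumerate}

The use of integrals as substitutions goes back to Sokolov~\cite{Sok}, see also~\cite{ZS}, and the construction of~\cite{K} was developed by Kiselev and van de Leur~\cite{KL}. These papers pass from an equation to a substitution. In the other direction, Startsev classified the scalar first-order substitutions that are admitted by families of evolution equations with an arbitrary function~\cite{St98}, and he gave a criterion for such families to exist for systems~\cite{St17}. Shabat and Yamilov~\cite{SY} derived the Cartan matrices from a given exponential system, whereas here no equation is given. The nonlinear transformations in our list were constructed in~\cite{Miura,KW,DS}; what we prove is that there are no others.

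Several tools are borrowed. The bracket of covectors is that of Gel'fand and Dorfman~\cite{Dorf}, in the form used in~\cite{KL}. We restrict it to the kernel of~\eqref{A}; for KdV this gives the classical algebra $\mathfrak{sl}_2$, whose role in the Miura transformation was stressed by Wilson~\cite{Wil}. The view of screening operators as invariant vector fields on a nilpotent group is due to Feigin and Frenkel~\cite{FF}. Reduction by an isotropic ideal is the method of Medina and Revoy~\cite{MR}.

The paper is organized as follows. In Sec.~\ref{SecLie}, we construct the Lie algebra of a substitution. In Sec.~\ref{SecAmb}, we recover the ambient equation and prove the criterion. Section~\ref{SecToda} contains the classification, and Sec.~\ref{SecHier} deals with the hierarchies. The counterexamples are in Sec.~\ref{SecEx}.

\section{Miura transformations and Lie algebras}\label{SecLie}
All functions are real analytic, and all statements are local near a given jet. Let $\fh=\BBR^r$ be the space of values of $u$, with the form $\la\,,\ra$. Write $D=D_x$ and $p_k=D^kp$, and let $J^N$ be the space with coordinates $p,\dots,p_N$. The momenta of~\eqref{Eq} are $-\frac12\kappa p$, so we use $p$ in their place. For a function $F[p]$ on some $J^N$, put $\ell_F=\sum_k(\dd F/\dd p_k)D^k$ and $\bE_p(F)=\ell_F^*(1)$. Adjoints are taken with respect to $\la\,,\ra$ on $\fh$ and the dot product elsewhere. An \emph{integral} of~\eqref{Eq} is a function $F[p]$ such that $D_yF=0$ on~\eqref{Eq}, that is, $\ell_F(\grad H)=0$. As in~\cite{K}, integrals depend only on the momenta and their derivatives.

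Let $w=(w^1,\dots,w^r)$, where $w^i$ is a function on $J^{d_i}$, and put $n=\sum d_i$. The substitution $w$ is \emph{normal} if the matrix $\Lambda$ with rows $\Lambda^i=\dd w^i/\dd p_{d_i}$ is invertible. This is the nondegeneracy condition of~\cite{KL}; it also enters the usual definition of Darboux integrability~\cite{StSigma}.

Choose a basis in which $\Lambda=1$ at the given jet. Then the functions $D^kw^i$, $k\ge0$, and $p^i_k$, $k<d_i$, are local coordinates on the jet space. So the common level sets of all $D^kw^i$ have dimension~$n$; we call them \emph{fibres}. A fibre is the manifold of solutions of a system $w[p]=w_0(x)$, and its tangent space is $\ker\ell$, where $\ell=\ell_w$. A function is \emph{expressed through $w$} if it is constant on the fibres. Two normal substitutions are \emph{equivalent} if they have the same fibres. A normal set $w$ of integrals is \emph{complete} if every integral is expressed through~$w$. Finally, a normal $w$ is \emph{admissible} if $\Lambda$ and the coefficients of $A=\hat A_2$ are expressed through~$w$.

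Denote by $M_a$ the derivative of $\ell$ along the variation $p\mapsto p+\varepsilon a$. Since second derivatives are symmetric, $M_ab=M_ba$. The next lemma is essentially contained in~\cite{K,KL}.

\begin{lemma}\label{LNec}
A complete normal set of integrals of~\eqref{Eq} is admissible.
\end{lemma}

\begin{proof}
Let $f=\grad H$ and $K=\dd f/\dd u=K^*$. Varying the identity $\ell f=0$, we get $M_fD=-\ell K$, and hence $DM_f^*=K\square$. Now $D_y(\ell)=M_f$. Its $i$th row has order less than $d_i$, so $D_y\Lambda=0$. Also, $D_y(A)=M_fD\square+\ell DM_f^*=0$.
\end{proof}

From now on $w$ is admissible. We restrict all operators to a \emph{curve}, that is, to a function $u(x)$ on an interval. Admissibility means that, for $a\in\ker\ell$,
\begin{equation}\label{C}
M_aD\square+\ell DM_a^*=0,\qquad
\text{the $i$th row of $M_a$ has order}<d_i.
\end{equation}
We shall use three elementary facts.

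\smallskip
(i) The system $\square\phi=v$ can be solved for the derivatives $\phi_i^{(d_i)}$. Hence $\square$ is surjective, and the solutions are parametrized by their \emph{Cauchy data} $\phi_i^{(j)}(x)$, $j<d_i$, at any point~$x$.

(ii) Define the bilinear form $B_P$ of an operator $P$ by the Lagrange identity $\phi\cdot Pa-\la a,P^*\phi\ra=DB_P(a,\phi)$. If the rows of $P$ have orders at most $d_i$, then $B_P$ involves only the Cauchy data of~$\phi$. Put $B=B_\ell$ and $C_b=B_{M_b}$. At each point, $B$ pairs $\ker\ell$ with the Cauchy data nondegenerately. Indeed, let $a\in\ker\ell$ vanish at $x$ to order exactly $k$, and take $i$ with $\Lambda^ia^{(k)}(x)\ne0$. Then $k<d_i$ because $\ell a=0$, and the coefficient of $\phi_i^{(d_i-1-k)}$ in $B(a,\phi)$ is $\pm\Lambda^ia^{(k)}(x)$.

(iii) A linear differential operator with finite-dimensional image is zero.

\smallskip
For $\BBR^r$-valued functions $\phi,\chi$ of $x$, put
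\[
v_\phi=\square\phi,\qquad a_\phi=Dv_\phi,\qquad
[\phi,\chi]=\bE_w(\chi\cdot A\phi).
\]
The bracket is a skew-symmetric bidifferential operator whose coefficients are expressed through~$w$. Let $X_\phi$ be the evolutionary field $u_t=v_\phi$; it acts on these coefficients by $w_t=A\phi$. Finally, put
\[
G_a(\phi,\chi)=B(DM_a^*\phi,\chi)+\la M_a^*\phi,v_\chi\ra+C_a(a_\chi,\phi).
\]

\begin{lemma}\label{LId}
For all functions $\phi,\chi,\eta$ and all $a\in\ker\ell$, we have
\begin{gather}
v_{[\phi,\chi]}=M_{a_\phi}^*\chi-M_{a_\chi}^*\phi,\label{V}\\
B(a,[\phi,\chi])=G_a(\phi,\chi)+C_{a_\phi}(a,\chi)-C_{a_\chi}(a,\phi),\label{Bbr}\\
\textstyle\sum_{\mathrm{cyclic}}\bigl(X_\phi[\chi,\eta]+[\phi,[\chi,\eta]]\bigr)=0.\label{Jac}
\end{gather}
\end{lemma}

\begin{proof}
Let $a$ be arbitrary for the moment. The variation of $\chi\cdot A\phi$ along $a$ is $\chi\cdot(M_aD\square+\ell DM_a^*)\phi$. Moving all derivatives off $a$ and using $M_ab=M_ba$, we write it as
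\[
\la a,M_{a_\phi}^*\chi-M_{a_\chi}^*\phi\ra
+D\bigl(G_a(\phi,\chi)+C_{a_\phi}(a,\chi)-C_{a_\chi}(a,\phi)\bigr).
\]
By the definition of $\bE_w$, the same variation equals, for some differential operator~$T$,
\[
[\phi,\chi]\cdot\ell a+D(T\ell a)
=\la a,v_{[\phi,\chi]}\ra+D\bigl(B(a,[\phi,\chi])+T\ell a\bigr).
\]
The splitting of a differential operator in $a$ into a zero-order part and a total derivative is unique. This gives~\eqref{V} and~\eqref{Bbr}.

Now allow $\phi$ and $\chi$ to depend on $w$ and its derivatives. By~\eqref{V}, the commutator of $X_\phi$ and $X_\chi$ corresponds to $X_\phi\chi-X_\chi\phi+[\phi,\chi]$. The Jacobi identity for vector fields therefore places the left-hand side of~\eqref{Jac} in $\ker\square$. It vanishes by~(iii).
\end{proof}

Along a curve, consider the spaces
\[
\fn=\ker\square\ \subset\ \fb=\ker D\square\ \subset\ \fg=\ker A,
\]
and, for each point $x$,
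\[
\fu_x=\{\phi\in\fg:\phi_i^{(j)}(x)=0,\ j\le d_i\}\ \subset\
\fp_x=\{\phi\in\fg:\phi_i^{(j)}(x)=0,\ j<d_i\}.
\]
Put $\ft_x=\fb\cap\fp_x$ and
\begin{equation}\label{Form}
(\phi,\chi)=\la v_\phi,v_\chi\ra+B(a_\phi,\chi)+B(a_\chi,\phi).
\end{equation}
Then $D(\phi,\chi)=\chi\cdot A\phi+\phi\cdot A\chi$, so this form is constant on~$\fg$.

\begin{lemma}\label{LAlg}
The space $\fg$ is a Lie algebra, and~\eqref{Form} is a nondegenerate invariant form on it. We have $\fg=\fn\oplus\ft_x\oplus\fu_x$ and
\[
\fb=\fn^\perp,\quad[\fb,\fb]\subset\fn,\qquad
\fp_x=\fu_x^\perp,\quad[\fp_x,\fp_x]\subset\fu_x.
\]
The map $\phi\mapsto v_\phi(x)$ identifies $\fb/\fn$ and $\fp_x/\fu_x$ isometrically with $\fh$. The map $\phi\mapsto a_\phi$ identifies $\fg/\fb$ with $\ker\ell$.
\end{lemma}

\begin{proof}
If $\phi,\chi\in\fg$, then $a_\phi,a_\chi\in\ker\ell$. By~\eqref{V} and~\eqref{C},
$A[\phi,\chi]=-M_{a_\phi}a_\chi+M_{a_\chi}a_\phi=0$. The terms $X_\phi[\chi,\eta]$ in~\eqref{Jac} vanish on $\fg$, so $\fg$ is a Lie algebra.

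By (i), an element of $\fg$ is freely determined by its Cauchy data at $x$, the vector $v_\phi(x)$, and the function $a_\phi\in\ker\ell$. These three parts correspond to $\fn$, $\ft_x$ and $\fu_x$. Formula~\eqref{Form} and (ii) now give the nondegeneracy, the orthogonal complements, and the identifications.

By~\eqref{Bbr}, $G_a$ is skew-symmetric for $a\in\ker\ell$. Substitute~\eqref{V} and~\eqref{Bbr} into~\eqref{Form}. The terms with $C$ that are not absorbed in $G$ cancel, and
\begin{equation}\label{Three}
([\phi,\chi],\eta)=G_{a_\phi}(\chi,\eta)+G_{a_\chi}(\eta,\phi)+G_{a_\eta}(\phi,\chi).
\end{equation}
This is totally skew-symmetric, so the form is invariant. The inclusion $[\fb,\fb]\subset\fn$ follows from~\eqref{V}. By the order bound in~\eqref{C}, $G_a(\phi,\chi)$ vanishes at $x$ when $\phi$ and $\chi$ have zero Cauchy data there. Hence~\eqref{Three} vanishes on $\fp_x$, which means $[\fp_x,\fp_x]\subset\fu_x$.
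\end{proof}

Next we compare the algebras of different curves.

\begin{lemma}\label{LTr}
Let $u_s(x)$ be a family of curves, and choose $\theta_s$ with $\square\theta=\dd_su$. Then $\nabla_s\chi=\dd_s\chi+[\theta,\chi]$ is a connection in the bundle of the spaces $\fg$ over the $s$-axis. Its parallel transport preserves the bracket, the form, $\fb$ and $\fn$, and it is the identity on $\fb/\fn=\fh$. A parallel section satisfies
\begin{equation}\label{Par}
\dd_sv_\chi=M_{a_\chi}^*\theta.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dd_sp=a_\theta$, so~\eqref{V} gives $v_{\nabla_s\chi}=\dd_sv_\chi-M_{a_\chi}^*\theta$. For a section $\chi$ of $\fg$, the identity $\ell a_\chi=0$ and~\eqref{C} yield
\[
A\nabla_s\chi=-M_{a_\theta}a_\chi+M_{a_\chi}a_\theta=0.
\]
Thus $\nabla_s$ is a connection, and~\eqref{Par} holds. On sections of $\fb$ we have $v_{\nabla_s\chi}=\dd_sv_\chi$, which proves the claims about $\fb$ and~$\fn$. Identity~\eqref{Jac} for $\theta$ and two sections of $\fg$ says that $\nabla_s$ is a derivation of the bracket.

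Lastly, at a fixed $s$ the expression $\dd_s(\chi,\eta)-(\nabla_s\chi,\eta)-(\chi,\nabla_s\eta)$ is a differential operator applied to~$\theta$. Every function $\theta$ occurs for some family, and the expression never depends on~$x$. So it vanishes by~(iii).
\end{proof}

\section{The ambient Euler-type equation}\label{SecAmb}
Let $\cP$ be the space of germs of $\fh$-valued functions $f(x,u)$ such that $\ell f=0$ identically. The $w^i$ are integrals of~\eqref{Eq} exactly when $\grad H\in\cP$ for each~$y$. We now compute $\cP$ from the algebra of one curve $u_0(x)$. Put
\[
\fm=[\fn,\fn]^\perp=\{\phi\in\fg:[\phi,\fn]\subset\fb\},\qquad
\cM=\{a_\phi:\phi\in\fm\}\simeq\fm/\fb.
\]
Let $a=a_\phi$ and $\eta\in\fb$. By~\eqref{V}, $a_{[\phi,\eta]}=DM_a^*\eta$. So $a\in\cM$ if and only if $DM_a^*$ annihilates~$\fn$. The columns of $DM_a^*$ have orders at most $d_i$. After subtracting a matrix multiple of $\square$, we are left with an operator that involves only the Cauchy data, and by (i) such an operator annihilates $\fn$ only if it is zero. Therefore, for $a\in\ker\ell$,
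\begin{equation}\label{Ka}
a\in\cM\iff DM_a^*=K_a\square\ \text{ for a matrix function }K_a(x).
\end{equation}
In this case~\eqref{C} gives $M_aD=-\ell K_a$. Taking adjoints, we see that $K_a=K_a^*$. If $v_\eta=h\in\fh$, then
\begin{equation}\label{R}
R(h)a:=K_ah=a_{[\phi,\eta]}.
\end{equation}
Up to sign, this is the action of the abelian algebra $\fb/\fn$ on $\fm/\fb$. Hence the $R(h)$ are commuting endomorphisms of~$\cM$.

\begin{state}\label{PPot}
Restriction to $u_0$ is an isomorphism $\cP\to\cM$ that takes the derivative $\dd_h$ along $h\in\fh$ to $R(h)$. Its inverse is
\begin{equation}\label{Fa}
f_a(x,u)=\bigl(e^{R(u-u_0(x))}a\bigr)(x).
\end{equation}
Every $f\in\cP$ is the gradient of an exponential polynomial $S(x,u)$, and $\cP$ is invariant under translations of $x$ and~$u$.
\end{state}

\begin{proof}
Let $u_1$ be a nearby curve and $u_s=u_0+s(u_1-u_0)$. The transport of Lemma~\ref{LTr} preserves $\fm$ and commutes with~$R$. By~\eqref{Par} and~\eqref{Ka}, the transport $a_s$ of $a\in\cM$ satisfies $\dd_sa_s=K_{a_s}(u_1-u_0)$. Fix $x$, and let $\Psi_s\colon\cM\to\fh$ send $a$ to $a_s(x)$. Then
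\[
\dd_s\Psi_s=\Psi_s\circ R\bigl(u_1(x)-u_0(x)\bigr),
\]
whence $a_1(x)=f_a(x,u_1(x))$. Since $\ell a_1=0$ along the arbitrary curve $u_1$, we have $f_a\in\cP$. The matrix $\dd f_a/\dd u$ at any point is a value of some $K_{a'}$ with $a'\in\cM$. It is symmetric, so $f_a$ is a gradient.

Conversely, let $f\in\cP$. Varying $\ell f=0$ gives $M_fD=-\ell\circ\dd f/\dd u$. By the adjoint of this equality and~\eqref{Ka}, the restriction $a$ of $f$ lies in $\cM$, and $K_a$ is the restriction of $\dd f/\dd u$. The coefficients of $\ell$ do not contain $x$ or $u$, so $\cP$ is closed under $\dd_x$ and all~$\dd_h$. If $a=0$, then all $u$-derivatives of $f$ vanish along $u_0$, and $f=0$. Thus $\cP\simeq\cM$. A finite-dimensional space closed under all partial derivatives consists of exponential polynomials and is translation invariant.
\end{proof}

For example, if $r=\kappa=1$ and $w=p_x+\frac12p^2$, then $A=-D^3+2wD+w_x$ and $[\phi,\chi]=\phi_x\chi-\phi\chi_x$. Here $\fg=\mathfrak{sl}_2$, and $\cP$ is spanned by $e^{-u}$, so we recover the Liouville equation.

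\begin{theorem}\label{ThCrit}
A normal substitution $w$ is a complete set of integrals of some equation~\eqref{Eq} if and only if it is admissible and the Lie algebra $\fg$ is generated by $[\fn,\fn]^\perp$. The last condition can be tested along any one curve. If it holds, one can take
\begin{equation}\label{Hw}
H=\textstyle\sum_jy^{j-1}S_j(x,u),
\end{equation}
where the functions $\grad S_j$ form a basis of the space~\eqref{Fa}.
\end{theorem}

\begin{proof}
By Lemma~\ref{LNec}, we may assume that $w$ is admissible. The integrals for~\eqref{Hw} are the functions $F$ with $\ell_Ff=0$ for all $f\in\cP$. They are integrals of every other equation~\eqref{Eq} that has the integrals~$w$. So it suffices to decide when $w$ is complete for~\eqref{Hw}.

Fix a point $x_0$. For $f\in\cP$, consider the vector field
\[
Q_f=\sum_kD^k(f)\big|_{x=x_0,\,u=u_0(x_0)}\,\frac{\dd}{\dd p_k}.
\]
It is well defined on each $J^N$ and tangent to the fibres. Since $\cP$ is translation invariant, the integrals for~\eqref{Hw} are the common invariants of the fields~$Q_f$. We compute the rank of the distribution that these fields generate.

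Identify the fibre through the jet of $u_0$ with the manifold $Y$ of curves $u$ that have the same $w$ as $u_0$ and satisfy $u(x_0)=u_0(x_0)$. The algebras $\fg$ and $\fu=\fu_{x_0}$ are the same for all these curves. By Lemma~\ref{LAlg} and~\eqref{V}, the fields $X_\phi$ for a basis of $\fu$ form a frame on $Y$, and $[X_\phi,X_\chi]=X_{[\phi,\chi]}$. By~\eqref{Ka},
\[
[X_\phi,Q_f](p)=\frac{\dd f}{\dd u}\,\square\phi-DM_f^*\phi=0.
\]
Fields that commute with such a frame are determined by their values at one point, and their commutator corresponds to minus the bracket in~$\fu$. At $u_0$, the values of the $Q_f$ fill $\fu\cap\fm\simeq\cM$. Hence the rank at this jet is $\dim\fu^\circ$, where $\fu^\circ$ is the subalgebra generated by $\fu\cap\fm$.

We have $\fm=\fb\oplus(\fu\cap\fm)$ and $[\fb,\fm]\subset\fm$. So $\fg^\circ=\fb\oplus\fu^\circ$ is stable under $\ad(\fu\cap\fm)$, and hence under $\ad\fu^\circ$. It is therefore the subalgebra generated by~$\fm$. By Lemma~\ref{LTr}, its dimension does not depend on the curve. The distribution thus has the constant rank $n-\operatorname{codim}\fg^\circ$ on each $J^N$ with $N\ge\max d_i$. By the Frobenius theorem, all its invariants are constant on the fibres if and only if $\fg^\circ=\fg$.
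\end{proof}

\section{2D Toda lattice and the classification of substitutions}\label{SecToda}
The structure of $\fg$ is controlled by the dependence of $\fu_x$ on~$x$. We shrink the interval whenever necessary, so that the families of subspaces below have constant dimension. A dot denotes the derivative of a section $x\mapsto\phi_x\in\fg$ with respect to the parameter~$x$. Differentiating the conditions that define $\fu_x$, we get
\begin{equation}\label{Dot}
\phi_x\in\fu_x\quad\Longrightarrow\quad
\dot\phi_x\in\fp_x,\qquad v_{\dot\phi_x}(x)=-a_{\phi_x}(x).
\end{equation}
We also have the following principle.

\smallskip
$(*)$ \emph{A family of subspaces $E_x\subset\fu_x$ that is stable under the dot is zero.}

\smallskip\noindent
Indeed, such a family is constant, so its elements vanish at every point~$x$.

Let $\fu_x^1=\fu_x$ and $\fu_x^{k+1}=[\fu_x,\fu_x^k]$; these are ideals of $\fp_x$. By~\eqref{Dot} and induction, the dot maps $\fu_x^{k+1}$ to $\fu_x^k$. The stable term of this series is zero by~$(*)$. Thus $\fu_x$ is nilpotent. It acts trivially on $\fp_x/\fu_x$, and $\fg/\fp_x\simeq\fu_x^*$. Hence $\fu_x$ consists of $\ad$-nilpotent elements of $\fg$, and $\fp_x$ is solvable.

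We complexify without changing the notation whenever Borel subalgebras or weights occur.

\begin{lemma}\label{LSplit}
Let $\fg=\fs\oplus\fg'$ be an orthogonal sum of ideals with $\fs$ semisimple. Let $\fq$ be a solvable subalgebra such that $\fq^\perp\subset\fq$ and $\fq^\perp$ consists of $\ad$-nilpotent elements. Then
\[
\fq=\fB\oplus(\fq\cap\fg'),\qquad\fq^\perp=\fN\oplus(\fq^\perp\cap\fg'),
\]
where $\fB$ is a Borel subalgebra of $\fs$ and $\fN$ is its nilradical.
\end{lemma}

\begin{proof}
The projection of $\fq$ to $\fs$ lies in a Borel subalgebra $\fB$. Therefore $\fN=\fB^\perp\cap\fs$ lies in $\fq^\perp$. The projection of $\fq^\perp$ consists of nilpotent elements of $\fB$, so it lies in~$\fN$. This gives the second equality, and the first is its orthogonal complement.
\end{proof}

\begin{lemma}\label{LDich}
Either $\fg$ has an isotropic ideal $\fz$ with $\fz\cap\fp_x\not\subset\fu_x$ on an interval, or $\fg=\fs\oplus\fc$ with $\fs$ semisimple and $\fc$ central. If $\kappa$ is definite, the second case occurs.
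\end{lemma}

\begin{proof}
Let $\fz$ be a maximal isotropic ideal. The image of $\fz\cap\fp_x$ in $\fp_x/\fu_x=\fh$ is isotropic, so it is zero for definite~$\kappa$. Suppose that this image is zero. Then $\fz\cap\fp_x$ is stable under the dot by~\eqref{Dot}, and $(*)$ gives
\begin{equation}\label{Zp}
\fz\cap\fp_x=0,\qquad\fg=\fz^\perp+\fu_x.
\end{equation}

By invariance of the form, $[\fz,\fz^\perp]=0$. By maximality, $\fz^\perp/\fz$ has no nonzero isotropic $\fg$-submodule. Every submodule is therefore nondegenerate, and $\fz^\perp/\fz$ is a direct sum of irreducible ones. Each summand is a Lie algebra with no proper nonzero ideal stable under all derivations, so it is abelian or semisimple.

Let $\fa$ be the preimage in $\fz^\perp$ of the centre of $\fz^\perp/\fz$, and let $\fs$ be a Levi factor of~$\fz^\perp$. The algebra $\fs$ acts trivially on $\fz$ and on $\fa/\fz$, hence on~$\fa$. So $\fs$ is the stable term of the derived series of $\fz^\perp=\fs\oplus\fa$, and it is an ideal of~$\fg$. Consequently $\fg=\fs\oplus\fg'$, where $\fg'\supset\fa$ is the centralizer of~$\fs$. This sum is orthogonal because $\fs=[\fs,\fs]$.

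It remains to show that $\fg'$ is abelian. Put $\fp'_x=\fp_x\cap\fg'$ and $\fu'_x=\fu_x\cap\fg'$. By Lemma~\ref{LSplit} and~\eqref{Zp},
\[
\fg'=\fa+\fu'_x,\qquad\fp'_x=(\fp'_x\cap\fa)+\fu'_x.
\]
On the completely reducible module $\fa/\fz$, the ideal $\fz^\perp$ acts trivially and $\fu_x$ acts nilpotently. By Engel's theorem, $[\fg,\fa]\subset\fz$. Hence $[\fp'_x\cap\fa,\fp'_x]\subset\fz\cap\fp_x=0$, and $[\fp'_x,\fu'_x]=[\fu'_x,\fu'_x]$. By~\eqref{Dot}, this last family is stable under the dot, so it is zero. Thus $[\fg',\fg']\subset\fz$. Then $([\fa,\fg'],\fg')=(\fa,[\fg',\fg'])=0$, so $\fa$ is central. Since $\fu'_x$ is abelian, so is~$\fg'$.
\end{proof}

\begin{state}\label{PRed}
Let $\fg=\fs\oplus\fc$ as in Lemma~\ref{LDich}. Then $\fm$ generates $\fg$. There is an orthogonal decomposition $\fh=\fh'\oplus\fh''$, where $\fh'$ is identified with a Cartan subalgebra of $\fs$, such that the complexification of $\cP$ is spanned by the functions
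\begin{equation}\label{Fi}
f_i=\alpha_i\exp\la\alpha_i,u+cx\ra
\end{equation}
and by $\ker L$. Here the $\alpha_i$ are the simple roots of $\fs$, $c\in\fh'$, and $L$ is a normal operator with constant coefficients acting on $\fh''$-valued functions of~$x$. Moreover, $n$ is the number of positive roots plus $\dim\ker L$.
\end{state}

\begin{proof}
First, $\fb$ is solvable. By Lemma~\ref{LSplit}, $\fp_x\cap\fs$ is a Borel subalgebra. Since $\fp_x=\ft_x\oplus\fu_x$, there is $\eta\in\ft_x$ on which all its roots are positive. The $\fs$-component of $\eta$ is regular semisimple. The eigenvalues of $\ad\eta$ are nonnegative on $\fp_x$, so they are nonpositive on $\fb\simeq\fg/\fu_x\simeq\fp_x^*$. Thus $\fb$ lies in the sum of $\fc$ and a Borel subalgebra of~$\fs$.

Second, $\fn$ consists of $\ad$-nilpotent elements. Here we use that $w$ does not contain $x$ explicitly. By Lie's theorem, it suffices to show that every weight $\lambda$ of $\fb$ on $\fg$ vanishes on~$\fn$. Write $\lambda=(\chi,\cdot)$. The element $\chi$ is unique modulo $\fn$, so the function $v^\lambda=v_\chi$ is well defined. As $\lambda$ vanishes on $[\fb,\fb]$, we have $[\chi,\fb]\subset\fn$. By~\eqref{V}, $M_{a_\chi}^*$ annihilates $\fn$; by~\eqref{C} and (i), $M_{a_\chi}^*=0$. Parallel transport takes weights to weights, so~\eqref{Par} shows that the finite set of functions $v^\lambda$ is the same for all nearby curves. For the curve $u_0(x+t)$, this set consists of the functions $v^\lambda(x+t)$. By continuity in $t$, each $v^\lambda$ is constant. Hence $\chi\in\fb$ and $\lambda(\fn)=0$.

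Lemma~\ref{LSplit} now applies to $\fb$. We obtain $\fb=\fB\oplus(\fb\cap\fc)$ and $\fn=\fN\oplus(\fn\cap\fc)$. Accordingly $\fh=\fb/\fn=\fh'\oplus\fh''$ with $\fh'=\fB/\fN$. The space $\fm=[\fN,\fN]^\perp$ is spanned by $\fB$, $\fc$, and the root vectors of the negative simple roots $-\alpha_i$. So it generates~$\fg$. Also, $n=\dim\fg/\fb=\dim\fN+\dim\fc/(\fb\cap\fc)$.

By~\eqref{R}, the space $\cM$ is the sum of lines on which $R(h)=\la\alpha_i,h\ra$ and of the space $\cM''=\{a_\phi:\phi\in\fc\}$ on which $R=0$. By Proposition~\ref{PPot}, the $i$th line gives a function $g(x)\exp\la\alpha_i,u\ra$. It is a gradient, so $g$ is parallel to~$\alpha_i$. The line is stable under $\dd_x$, so $g=\alpha_ie^{c_ix}$ up to a factor. Choosing $c$ with $\la\alpha_i,c\ra=c_i$, we get~\eqref{Fi}. The vector $c$ is real because $\cP$ is real.

The elements of $\cM''$ give functions of $x$ alone. Let $\phi\in\fc$ and $h\in\fh'$. Both $\fb$ and $\fp_x$ split along $\fs\oplus\fc$, so the lift $\eta\in\ft_x$ of $h$ lies in~$\fs$. By~\eqref{Form}, $\la v_\phi(x),h\ra=(\phi,\eta)=0$. Thus $\cM''$ is a finite-dimensional, translation invariant space of $\fh''$-valued functions. The rows of polynomials in $D$ that annihilate it form an $\BBR[D]$-module of codimension $\dim\cM''$. A row-reduced basis of this module is a normal operator $L$ with $\ker L=\cM''$.
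\end{proof}

We recall what is needed from~\cite{DS,FF}. Let $\alpha_i$ be the simple roots of a finite reduced root system spanning $\fh'$. The Drinfel'd--Sokolov Miura transformation $W[p']$ consists of $\dim\fh'$ homogeneous differential polynomials. They are integrals of the 2D Toda lattice, that is, $\ell_W(\alpha_i\exp\la\alpha_i,u\ra)=0$ for all~$i$. Their orders are the exponents, whose sum is the number of positive roots. Their leading matrix is constant and invertible. The operator $\ell_WD\ell_W^*$ is the second Hamiltonian structure of the Drinfel'd--Sokolov hierarchy, and its coefficients are polynomials in $W$ and its derivatives.

\begin{theorem}\label{ThClass}
Let $\kappa$ be definite and let $w$ be a normal substitution. The following are equivalent.
\begin{itemize}
\item[(a)] $w$ is a complete set of integrals of an equation~\eqref{Eq}.
\item[(b)] $w$ is admissible.
\item[(c)] For some orthogonal decomposition $\fh=\fh'\oplus\fh''$, $p=p'+p''$, the substitution $w$ is equivalent to
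\begin{equation}\label{Model}
\bigl(W[p'+c],\ Lp''\bigr).
\end{equation}
Here $W$ is the Drinfel'd--Sokolov Miura transformation of a root system spanning $\fh'$, $c\in\fh'$, and $L$ is a normal linear differential operator with constant coefficients.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{LNec} shows that (a) implies (b). Assume (b). By Lemma~\ref{LDich}, Proposition~\ref{PRed} applies, and (a) follows from Theorem~\ref{ThCrit}.

We check that the roots are real. Complex conjugation permutes the $\alpha_i$. If $\bar\alpha_i=\alpha_j$ with $j\ne i$, then definiteness gives
\[
|\la\alpha_i,\alpha_j\ra|\ge|\la\alpha_i,\alpha_i\ra|=|\la\alpha_j,\alpha_j\ra|.
\]
Two opposite off-diagonal entries of the Cartan matrix would then have absolute value at least~$2$, which is impossible.

By Proposition~\ref{PRed}, the linearizations of the functions~\eqref{Model} annihilate~$\cP$. So these functions are integrals for~\eqref{Hw}, and they are expressed through~$w$. They form a normal substitution whose fibres also have dimension~$n$. Hence the fibres coincide, and (c) holds.

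Finally, substitution~\eqref{Model} is admissible, so it satisfies (a). Property (a) depends only on the fibres. Thus (c) implies (a).
\end{proof}

\begin{cor}
Let $r=1$ and let $w[p]$ have order $d$, with $\dd w/\dd p_d\ne0$. The coefficients of $\ell D\ell^*$ are expressed through $w$ if and only if $w$ is a function of $p_x+\alpha p^2+\gamma p$ with constants $\alpha,\gamma$, or a function of a linear expression $Lp$ with constant coefficients.
\end{cor}

\begin{proof}
The leading coefficient of $A$ is a nonzero constant times $\Lambda^2$, so the condition means that $w$ is admissible. Equivalent scalar substitutions have the same order $d=n$, and therefore they are functions of each other.
\end{proof}

\begin{rem}
For the linear block, the potential~\eqref{Hw} is linear in $u$. The corresponding equation is reduced to the wave equation by a shift of $u$ that depends on $x$ and $y$. It has further integrals if explicit dependence on $y$ is allowed; completeness refers to the integrals $F[p]$.
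\end{rem}

\section{Commutative hierarchies}\label{SecHier}
If $F$ is an integral of~\eqref{Eq}, then $D_yF=\ell_F(u_{xy}-\grad H)$ identically. Hence $\la\bE_p(F),u_{xy}-\grad H\ra$ is a total divergence, and $u_t=\bE_p(F)$ is a Noether symmetry~\cite{K}. The commutator of two such flows is generated by the Poisson bracket $\la\bE_p(F'),D\bE_p(F)\ra$. So the flows commute as soon as their Hamiltonians are in involution, and no injectivity of $\hat A_2$ is needed.

\begin{lemma}\label{LCompl}
If~\eqref{Eq} has a normal set of $r$ integrals, then it has a complete normal set near each jet of an open dense set.
\end{lemma}

\begin{proof}
Let $\Delta_N$ be the distribution on $J^N$ generated under commutation by the fields $\sum_kD^k(\grad H)\,\dd/\dd p_k$, with $x,y,u$ frozen at arbitrary values. It projects onto $\Delta_{N-1}$. For large $N$ this projection is injective, because $\Delta_N$ is tangent to the fibres of the given integrals. So all $\Delta_N$ have constant rank near a generic jet. There the annihilator of $\Delta_N$ is spanned by differentials of integrals of order at most~$N$.

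The covectors $\dd F/\dd p_N$ of these integrals span a subspace $V_N\subset\fh^*$. Applying $D$ shows that $V_N\subset V_{N+1}$, and $V_N=\fh^*$ for large~$N$. Choose integrals $w^i$ of orders $d_i$ such that the $\Lambda^i$ with $d_i\le N$ form a basis of $V_N$ for each~$N$. By induction on $N$, the differentials of the $D^kw^i$ with $k+d_i\le N$ span the annihilator of~$\Delta_N$.
\end{proof}

\begin{theorem}\label{ThHier}
Let equation~\eqref{Eq}, with $\kappa$ of any signature, have a normal set of $r$ integrals. Then, near each jet of an open dense set, it has integrals $F_k$, $k\ge0$, whose Noether flows $u_{t_k}=\bE_p(F_k)$ commute pairwise and have unbounded order.

If $\kappa$ is definite, a complete set of integrals can be chosen so that $\hat A_2$ is block diagonal, with one block for each simple ideal of $\fs$ and one block with constant coefficients. Each block has a compatible local partner $\hat A_1$ and an infinite Magri sequence. On the simple blocks one can take $\hat A_1=\mu D$ with a constant nondegenerate matrix $\mu$, and the flows are generated by the weakly nonlocal recursion $\square\circ\hat A_1^{-1}\circ\square^*\circ D$.
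\end{theorem}

\begin{proof}
By Lemmas~\ref{LCompl} and~\ref{LNec}, there is a complete admissible set~$w$. We consider the two cases of Lemma~\ref{LDich}.

In the first case, the image $U_x$ of $\fz\cap\fp_x$ in $\fh$ is nonzero and isotropic. Let $a\in\cM$, and take the section $\phi_x\in\fu_x$ with $a_{\phi_x}=a$. Let $\eta_x$ be a section of $\fz\cap\fp_x$, and put $h=v_{\eta_x}(x)$. The bracket $\zeta_x=[\phi_x,\eta_x]$ lies in $\fz\cap\fu_x$, so $a_{\zeta_x}(x)\in U_x$ by~\eqref{Dot}.

Write $\eta_x=\tau_x+\nu_x$ with $\tau_x\in\ft_x$ and $\nu_x\in\fu_x$. The dot of $[\phi_x,\nu_x]$ lies in $\fu_x$, so by~\eqref{Dot} this bracket contributes nothing to $a_{\zeta_x}(x)$. By~\eqref{R}, the other summand contributes $K_a(x)h$. Hence $K_a(x)U_x\subset U_x$.

Fix $x$ and put $U=U_x$. We have shown that the symmetric matrices $\dd f/\dd u$, $f\in\cP$, preserve $U$ at one point. By translation invariance they preserve $U$ and $U^\perp$ everywhere. So the fields $Q_f$ project to the jets of $\bar p=p\bmod U^\perp$. They generate a distribution of rank at most $n$, while the jets of $\bar p$ of order $n$ form a space of larger dimension. Near a generic jet there is therefore a nonconstant integral $F[\bar p]$.

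Put $F_k=\frac12(D^kF)^2$. The flows $\bE_p(F_k)$ depend only on the jets of $\bar p$ and take values in $U\subset U^\perp$. They leave $\bar p$ unchanged, so they commute. If $F$ has order $d$, then $\bE_p(F_k)$ has order $2k+2d$ in $p$ for $k\ge1$.

In the second case, use Proposition~\ref{PRed}. Suppose that $\fs\ne0$, and choose a simple ideal of its complexification. Let $q$ be the component of $p+c$ in the Cartan subalgebra of this ideal. Define $\rho$ in the same subalgebra by $\la\rho,\alpha_i\ra=1$ for the simple roots of the ideal. Then $T=\frac12\la q,q\ra-\la\rho,q_x\ra$ is an integral, and
\[
\ell_TD\ell_T^*=-\la\rho,\rho\ra D^3+2TD+T_x,\qquad\la\rho,\rho\ra\ne0.
\]
This is the second structure of KdV. As in~\cite{K}, the KdV Hamiltonians in $T$ give commuting flows of unbounded order. If $T$ is not real, then its conjugate belongs to another simple ideal and commutes with $T$, so we take the real parts.

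If $\fs=0$, the integrals $\tilde w=Lp$ have an operator $\tilde A=LDL^*$ with constant coefficients. Put $F_k=\frac12\tilde w\cdot\tilde A^{2k}\tilde w$. These Hamiltonians are in involution because odd powers of $\tilde A$ are skew-adjoint. Their orders are unbounded because $\det\tilde A$ has positive degree in~$D$. They form a Magri sequence~\cite{Magri} for the pair $\tilde A$, $\tilde A^3$.

Now let $\kappa$ be definite, and take the integrals~\eqref{Model}. The linear block has just been treated. For a simple block, the remaining claims are known properties of the Drinfel'd--Sokolov hierarchy. By~\cite{DS}, its second structure has a compatible polynomial homogeneous partner $\hat A_1$ and infinite Magri sequences. By~\cite{DLZ}, $\hat A_1$ is a deformation of the hydrodynamic bracket of Saito's flat metric, whose flat coordinates are homogeneous polynomials. In these coordinates, $\hat A_1$ is $\mu D$ plus terms with at least two derivatives.

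By Getzler's theorem~\cite{Getzler}, the lowest of these terms is the Lie derivative of $\mu D$ along an evolutionary field. Taking the component of weight zero in the Taylor series of this field, we may assume that it is polynomial and triangular with respect to the weights. Its flow is a polynomial change of generators that removes the term. By homogeneity, finitely many steps give $\hat A_1=\mu D$. The Magri relation $\hat A_1\bE_w(F_{k+1})=\square^*D\square\,\bE_w(F_k)$ then yields the stated recursion for the flows $\square\,\bE_w(F_k)$. It contains a single factor $D^{-1}$, so it is weakly nonlocal.
\end{proof}

\begin{rem}
In the first case of the proof the flows are triangular, and we do not claim that they are bi-Hamiltonian. For indefinite $\kappa$, Theorem~\ref{ThCrit} gives a criterion but not a list of substitutions.
\end{rem}

\section{Three examples}\label{SecEx}
We show that none of the following can be dropped from Theorem~\ref{ThClass}: definiteness, the condition on $\Lambda$, and the absence of explicit~$x$.

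\begin{example}
Let $r=2$ and $\la p,p\ra=2p^1p^2$. Put
\[
w^1=p^1,\qquad w^2=Pp^2,\qquad P=(D-2p^1)(D-p^1)^2.
\]
Then $\Lambda=1$. If $N$ is the linearization of $w^2$ with respect to $p^1$, then
\[
A=\begin{pmatrix}0&DP^*\\PD&NDP^*-(NDP^*)^*\end{pmatrix}.
\]
The last entry is linear in $p^2$. So $w$ is admissible if $NDP^*$ is self-adjoint whenever $Pp^2=0$.

Write $z=u^1$, so that $P=e^{2z}De^{-z}D^2e^{-z}$ as an operator. If $Pp^2=0$, then $\gamma=e^{-z}D^2(e^{-z}p^2)$ is constant. Varying $z$, we find $ND=-P\circ p^2-\gamma e^{2z}D$. Hence
\[
NDP^*=-P\circ p^2\circ P^*+\gamma\,e^{2z}De^{-z}D^2e^{-z}De^{2z},
\]
which is self-adjoint. Thus $w$ is admissible.

An element of $\cP$ has the form $f=(0,e^zg(x,u))$ with $D(e^{-z}D^2g)=0$. The coefficient of $u_{xxx}$ gives $\dd g/\dd u=0$, and then $g_{xx}=0$. So $(D-p^1)^2p^2$ is an integral of every equation~\eqref{Eq} that has the integrals~$w$. It is not constant on the fibres, which are the cosets of $\ker P$. Therefore $w$ is never complete.

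Adding components $w^j=p^j$ gives such an example for every indefinite~$\kappa$. Consequently, admissibility implies (a) for all substitutions if and only if $\kappa$ is definite.
\end{example}

\begin{example}
Let $r=2$, $\kappa=1$, and $p\ne0$. The substitution
\[
w^1=\la p,p\ra,\qquad w^2=p^1p^2_x-p^2p^1_x
\]
is normal, and its fibres are the orbits of the rotation group. The operator $A$ is rotation invariant, so it is expressed through~$w$. The matrix $\Lambda$ is not invariant. By Lemma~\ref{LNec}, $w$ is not a complete set of integrals of any equation~\eqref{Eq}.
\end{example}

\begin{example}
Let $r=2$ and $\kappa=1$, and allow explicit dependence on $x$ in substitutions and integrals. Put $e=(\cos x,\sin x)$, $q=\la e,p\ra$, and $\tilde q=\la e_x,p\ra$. In the variables $q,\tilde q$, the operator $D$ becomes $\left(\begin{smallmatrix}D&-1\\1&D\end{smallmatrix}\right)$. Hence the substitution
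\[
w^1=q_x+\tfrac12q^2,\qquad w^2=\tilde q_x-q
\]
has $A=\operatorname{diag}(-D^3+2w^1D+w^1_x,\ -D^3-D)$, and its $\Lambda$ is an invertible matrix that depends only on~$x$.

If $\ell f=0$ for some $f(x,u)$, then $g=\la e,f\ra$ satisfies $Dg+qg=0$. This means $\dd_xg=0$ and $\dd g/\dd u=-e(x)g$, which forces $g=0$. So $q$ is an integral of every equation~\eqref{Eq} that has the integrals $w$, although $q$ is not expressed through $x$ and~$w$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Dorf}
\by{Dorfman I.} Dirac structures and integrability of nonlinear evolution equations. Wiley, Chichester, 1993.

\bibitem{DS}
\by{Drinfel'd V. G., Sokolov V. V.}
// \jour{J.~Soviet Math.} \vol{30} (1985), 1975--2036.

\bibitem{DLZ}
\by{Dubrovin B., Liu S.-Q., Zhang Y.}
// \jour{Adv.\ Math.} \vol{219} (2008), 780--837; arXiv:0710.3115.

\bibitem{FF}
\by{Feigin B., Frenkel E.}
// \jour{Lecture Notes in Math.} \vol{1620} (1996), 349--418;
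\jour{Invent.\ Math.} \vol{120} (1995), 379--408.

\bibitem{Getzler}
\by{Getzler E.}
// \jour{Duke Math.~J.} \vol{111} (2002), 535--560.

\bibitem{K}
\by{Kiselev A. V.} Hamiltonian flows on Euler-type equations
// \jour{Theor.\ Math.\ Phys.} \vol{144} (2005), n.1, 952--960.

\bibitem{KL}
\by{Kiselev A. V., van de Leur J. W.}
// \jour{Theor.\ Math.\ Phys.} \vol{162} (2010), n.2, 149--162; arXiv:0902.3624.

\bibitem{KW}
\by{Kupershmidt B. A., Wilson G.}
// \jour{Invent.\ Math.} \vol{62} (1981), 403--436.

\bibitem{Magri}
\by{Magri F.}
// \jour{J.~Math.\ Phys.} \vol{19} (1978), n.5, 1156--1162.

\bibitem{MR}
\by{Medina A., Revoy Ph.}
// \jour{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} \vol{18} (1985), 553--561.

\bibitem{Miura}
\by{Miura R. M.}
// \jour{J.~Math.\ Phys.} \vol{9} (1968), 1202--1204.

\bibitem{SY}
\by{Shabat A. B., Yamilov R. I.} Exponential systems of type~I and the Cartan matrices. Preprint. Ufa, 1981.

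\bibitem{Sok}
\by{Sokolov V. V.}
// \jour{Russ.\ Math.\ Surveys} \vol{43} (1988), n.5, 165--204.

\bibitem{St98}
\by{Startsev S. Ya.}
// \jour{Theor.\ Math.\ Phys.} \vol{116} (1998), n.3, 1001--1010.

\bibitem{St17}
\by{Startsev S. Ya.}
// \jour{Ufa Math.~J.} \vol{9} (2017), n.4, 108--113.

\bibitem{StSigma}
\by{Startsev S. Ya.}
// \jour{SIGMA} \vol{13} (2017), 034; arXiv:1511.09418.

\bibitem{Wil}
\by{Wilson G.}
// \jour{Phys.\ Lett.~A} \vol{132} (1988), 445--450.

\bibitem{ZS}
\by{Zhiber A. V., Sokolov V. V.}
// \jour{Russ.\ Math.\ Surveys} \vol{56} (2001), n.1, 61--101.

\end{thebibliography}
\end{document}
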